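\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lip}{\xrightarrow{Lip}}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\title{Deformation of Gabor systems with arbitrary windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gr\"ochenig, Ortega-Cerd\`a and Romero proved that Gabor frames and Gabor Riesz sequences with a window in the Feichtinger algebra are stable under Lipschitz deformations. We replace their hypothesis on the window by necessary and sufficient conditions. For an arbitrary square-integrable window, the deformation theorem holds if and only if the classical jitter theorem holds. The optimal bounds are continuous under deformation if and only if the window lies in an explicit Banach space, which contains all continuous integrable functions of bounded variation. We show by an example that the two conditions are different.
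\end{abstract}

\maketitle

\section{Introduction}

A structured function system is given by a generator and a set of parameters, and one wants its spanning properties to survive small changes of the parameters. The deformation theory of non-uniform Gabor systems has so far required a generator that is well localized in time and frequency. In this paper we determine which generators can be allowed.

For $z=(x,\xi)\in\R^{2d}$ put $\pi(z)g(t)=e^{2\pi i\xi\cdot t}g(t-x)$ and $V_gf(z)=\ip{f}{\pi(z)g}$. A window $g\in L^2(\R^d)$ and a countable family $\Lambda=(\lambda_i)_{i\in I}$ in $\R^{2d}$ generate the Gabor system $\cG(g,\Lambda)=(\pi(\lambda_i)g)_{i\in I}$. Let $a(g,\Lambda)$ and $b(g,\Lambda)$ be the infimum and the supremum of
$(\sum_i|V_gf(\lambda_i)|^2)^{1/2}$ over all unit vectors $f\in L^2(\R^d)$. Let $a^*(g,\Lambda)$ be the infimum of $\|\sum_ic_i\pi(\lambda_i)g\|_2$ over all finitely supported unit vectors $c\in\ell^2(I)$. The system is \emph{Bessel} if $b<\infty$. A Bessel system is a \emph{frame} if $a>0$ and a \emph{Riesz sequence} if $a^*>0$. The squares of these three numbers are the optimal frame and Riesz bounds.

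Two ways of changing $\Lambda$ have been studied.

(a) \emph{Jitter.} A family $\Lambda'=(\lambda_i')_{i\in I}$ is a \emph{$\delta$-jitter} of $\Lambda$ if $|\lambda_i'-\lambda_i|\le\delta$ for all $i$. A frame is \emph{stable under jitter} if, for some $\delta>0$, all its $\delta$-jitters are frames. The definition for Riesz sequences is the same. This stability is classical for windows in the Feichtinger algebra $M^1(\R^d)=\{g\in L^2:V_gg\in L^1\}$, see \cite{FG}.

(b) \emph{Deformations.} We call $\Lambda'$ an \emph{$\eps$-deformation} of $\Lambda$ if
\[
|(\lambda_i'-\lambda_j')-(\lambda_i-\lambda_j)|\le\eps
\quad\text{whenever}\quad
\min\{|\lambda_i-\lambda_j|,|\lambda_i'-\lambda_j'|\}\le1/\eps .
\]
We write $\Lambda_n\lip\Lambda$ if $\Lambda_n\to\Lambda$ pointwise and, for each $\eps>0$, all but finitely many $\Lambda_n$ are $\eps$-deformations of $\Lambda$. This restates \cite[Definition 6.1]{GOR}. The model case is $\Lambda_n=T_n(\Lambda)$, where $T_n(0)=0$ and $\sup_z|DT_n(z)-I|\to0$. Here the displacement of the points may be unbounded. A frame $\cG(g,\Lambda)$ is \emph{stable under deformation} if $\Lambda_n\lip\Lambda$ implies that $\cG(g,\Lambda_n)$ is a frame for large $n$, and likewise for Riesz sequences.

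After work on linear deformations \cite{FK,AFK}, Gr\"ochenig, Ortega-Cerd\`a and Romero \cite[Theorems 1.1, 7.1 and 7.2]{GOR} proved that all frames and Riesz sequences with $g\in M^1(\R^d)$ are stable under deformation. For dilations, Gr\"ochenig, Romero and Speckbacher \cite{GRS1,GRS2} showed that the frame bounds are continuous when $g\in M^1$, with H\"older and Lipschitz estimates in weighted subspaces of $M^1$. There are also results for lattices through Heisenberg modules \cite{GLL}, and for well localized vectors on nilpotent groups \cite{GRRV,EV}. Some restriction on $g$ is needed even for lattices \cite{FJ}.

Our first result identifies the restriction.

\begin{theo}\label{th:main}
For every non-zero $g\in L^2(\R^d)$ the following are equivalent.
\begin{itemize}
\item[(i)] Every frame $\cG(g,\Lambda)$ is stable under deformation.
\item[(ii)] Every frame $\cG(g,\Lambda)$ is stable under jitter.
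\end{itemize}
The same equivalence holds for Riesz sequences.
\end{theo}

The stability is then automatically uniform, see Theorem~\ref{th:full}. The word ``every'' cannot be dropped, see Example~\ref{ex:single}.

Our second result describes the windows for which the bounds are continuous. With $Q_k=k+[0,1)^{2d}$ set
\[
\|F\|_W=\Big(\sum_{k\in\Z^{2d}}\sup_{Q_k}|F|^2\Big)^{1/2},
\qquad
\|g\|_{\cB}=\sup_{\|f\|_2=1}\|V_gf\|_W .
\]
Let $\cB$ be the space of windows with $\|g\|_\cB<\infty$, and let $\cB_0$ be the closure of the Schwartz class $\cS$ in $\cB$. Membership in $\cB$ is a standard hypothesis in density theorems \cite{ER}, and related oscillation conditions appear in \cite{FuG}.

\begin{theo}\label{th:bounds}
For every non-zero $g\in L^2(\R^d)$ the following are equivalent.
\begin{itemize}
\item[(i)] $g\in\cB_0$.
\item[(ii)] If $\cG(g,\Lambda)$ is Bessel and $\Lambda_n\lip\Lambda$, then $s(g,\Lambda_n)\to s(g,\Lambda)$ for each $s\in\{a,a^*,b\}$.
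\item[(iii)] If $\cG(g,\Lambda)$ is a frame and $\Lambda_n$ is a $1/n$-jitter of $\Lambda$, then $b(g,\Lambda_n)\to b(g,\Lambda)$.
\end{itemize}
\end{theo}

The space $\cB_0$ is strictly larger than $M^1$ in every dimension (Remark~\ref{rem:larger}). On the line we obtain a sharp condition in terms of the $p$-variation
$\Var_p(g;J)=\sup(\sum_j|g(t_{j+1})-g(t_j)|^p)^{1/p}$, where the supremum is over finite increasing sequences in $J$.

\begin{coro}\label{co:var}
(a) Let $1\le p<2$ and let $g$ be continuous on $\R$, with
\[
\sum_{k\in\Z}\big(|g(k)|+\Var_p(g;[k,k+1])\big)<\infty .
\]
Then $g\in\cB_0$, so all its frames and Riesz sequences are stable under deformation. This includes every continuous integrable function of bounded variation.

(b) The statement fails for $p=2$. There is a compactly supported window, H\"older continuous of order $1/2$, that generates frames and Riesz sequences which are not stable under jitter.
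\end{coro}

It is natural to guess that the two theorems describe the same windows. They do not.

\begin{theo}\label{th:exotic}
There is a continuous $g\in L^2(\R)\setminus\cB_0$ all of whose Gabor frames and Gabor Riesz sequences are stable under deformation.
\end{theo}

We do not know whether the frame version and the Riesz sequence version of Theorem~\ref{th:main} single out the same windows.

The proof in \cite{GOR} passes from $L^2$ to $M^\infty$, which is not possible for rough windows. We stay in $L^2$ and use the theorem of Marcus, Spielman and Srivastava \cite{MSS}. It shows that a small jitter makes the rough part of any window negligible. The outcome is a deformation theorem ``up to jitter'' with no hypothesis on $g$ (Theorem~\ref{th:upto}). The use of \cite{MSS} to select sampling points is familiar from the discretization of continuous frames \cite{FS,Bo}. Corollary~\ref{co:var}(a) rests on the variational Carleson theorem \cite{OSTTW}.

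Section~2 fixes notation. Section~3 treats windows in $\cB_0$ by localization. Section~4 proves the deformation theorem up to jitter, and Section~5 shows that stability under jitter is uniform. Section~6 contains the proofs of the main results. The construction for Theorem~\ref{th:exotic} is in the appendix.

\section{Preliminaries}

\subsection{General notation}
We write $B_r(z)$ for open balls, $B_r=B_r(0)$, and $e(t)=e^{2\pi it}$. A norm without subscript is a Hilbert space norm or an operator norm, and $vw^*$ is the operator $\ip{\cdot}{w}v$. The normalized Gaussian is denoted by $\varphi$. We use the following facts from \cite{Gr}. For $f,g\in L^2$ the function $V_gf$ is continuous, vanishes at infinity, and has $L^2$-norm $\|f\|\|g\|$. Moreover
\begin{equation}\label{eq:comm}
\pi(x,\xi)\pi(x',\xi')=e(-\xi'\cdot x)\,\pi(x+x',\xi+\xi'),
\end{equation}
so that $|V_g\pi(w)f|=|V_gf(\cdot-w)|$ and $|V_gf(z)|=|V_fg(-z)|$.

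\subsection{Families of points}
Let $\rel(\Lambda)=\sup_z\#\{i:\lambda_i\in z+Q_0\}$. A family is \emph{relatively separated} if $\rel(\Lambda)<\infty$, and \emph{relatively dense} if the balls $B_R(\lambda_i)$ cover $\R^{2d}$ for some $R$. We call it \emph{simple} if each $Q_k$ contains at most one of its points. For $g\ne0$, Bessel systems have relatively separated families, and frames have relatively dense ones \cite{CDH}.

Being an $\eps$-deformation is a symmetric relation. We always assume $\eps\le1/(4d)$ and $\delta\le1$. Then $\rel(\Lambda')\lesssim\rel(\Lambda)$ for every $\eps$-deformation or $\delta$-jitter $\Lambda'$, because the points of $\Lambda'$ in a unit cube come from a set of bounded diameter.

We allow repeated points, and $\sqcup$ denotes union with multiplicities. This does not change condition (ii) of Theorem~\ref{th:main}. Indeed, a jitter of a relatively separated family contains a jitter of the underlying set and is covered by finitely many of them, while Riesz sequences have uniformly separated points.

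\subsection{Analysis and synthesis maps}
Let $C_{g,\Lambda}f=(V_gf(\lambda_i))_i$. For a Bessel system, $b$ is the norm of $C_{g,\Lambda}$, and $a$ and $a^*$ are the lower bounds of $C_{g,\Lambda}$ and $C^*_{g,\Lambda}$. These numbers do not change when $\Lambda$ is translated, and
\begin{equation}\label{eq:pert}
|s(g,\Lambda)-s(h,\Lambda)|\le b(g-h,\Lambda),\qquad s\in\{a,a^*,b\}.
\end{equation}

\subsection{The window classes}
The norm $\|g\|_\cB$ is the supremum of $b(g,\Lambda)$ over all simple families. We have
\begin{equation}\label{eq:B}
b(g,\Lambda)\le\rel(\Lambda)^{1/2}\|g\|_\cB,
\qquad
\|\pi(z)g\|_\cB\lesssim\|g\|_\cB\lesssim\|g\|_{M^1},
\end{equation}
where the last inequality is in \cite[Section 12.2]{Gr}. In particular $M^1\subseteq\cB_0$.

\begin{lemma}\label{le:B0}
A window $g$ belongs to $\cB_0$ if and only if $\|\pi(u)g-g\|_\cB\to0$ as $u\to0$.
\end{lemma}

\begin{proof}
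By \eqref{eq:B} the convergence holds on $\cS$ and extends to $\cB_0$. Conversely, let $\psi$ be a smooth probability density supported in $B_\delta$. The operator $\int\psi(u)\pi(u)\,du$ has a Schwartz kernel. It therefore maps $g$ to some $\phi\in\cS$, and $\|\phi-g\|_\cB\le\sup_{|u|\le\delta}\|\pi(u)g-g\|_\cB$.
\end{proof}

\section{Localization}

We first show that for a Schwartz window the three bounds are almost attained on localized vectors. The argument is the IMS localization of spectral theory; compare its use for magnetic perturbations in \cite{CP}.

\begin{lemma}\label{le:loc}
Let $\phi\in\cS$ and $N,\eta>0$. There is $R>0$ such that the following holds whenever $\rel(\Lambda)\le N$.
\begin{itemize}
\item[(a)] There is a unit vector $f=\int F(z)\pi(z)\varphi\,dz$ with $\|C_{\phi,\Lambda}f\|\le a(\phi,\Lambda)+\eta$, where $F$ is supported in a ball of radius $R$ and $\|F\|_1\le R$.
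\item[(b)] There are unit vectors $c,c'\in\ell^2(I)$ with $\|C^*_{\phi,\Lambda}c\|\le a^*(\phi,\Lambda)+\eta$ and $\|C^*_{\phi,\Lambda}c'\|\ge b(\phi,\Lambda)-\eta$. Each is supported on the points in a ball of radius $R$ and has $\ell^1$-norm at most $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi_w=L^{-d}1_{w+[0,L]^{2d}}$. Then $|1-\int\chi_w(z)\chi_w(z')\,dw|\lesssim|z-z'|/L$. Suppose that an operator $T$ on $L^2(\R^{2d})$, or on the sequences over $\Lambda$, has a kernel bounded by $M(1+|z-z'|)^{-2d-2}$. Schur's test gives
\begin{equation}\label{eq:ims}
\Big|\int\ip{T\chi_wG}{\chi_wG}\,dw-\ip{TG}{G}\Big|\lesssim\frac{NM}{L}\|G\|^2,
\qquad \int\|\chi_wG\|^2dw=\|G\|^2 .
\end{equation}
For (b), apply this to the Gram matrix $T=C_{\phi,\Lambda}C_{\phi,\Lambda}^*$ and a nearly extremal $G$. If $L=L(\phi,N,\eta)$ is large, one of the normalized vectors $\chi_wG$ is nearly extremal too.

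For (a), write $a=a(\phi,\Lambda)$ and $C=C_{\phi,\Lambda}$, and take $T=V_\varphi(C^*C-a^2-\eta^2)V_\varphi^*$. Since $V_\phi\varphi$ and $V_\varphi\varphi$ decay rapidly, the kernel bound holds with $M=M(\phi,N,\eta)$. There is a unit vector $G=V_\varphi f_0$ with $\ip{TG}{G}<-\frac34\eta^2$. For large $L$, \eqref{eq:ims} yields some $F=\chi_wG$ with $\ip{TF}{F}<-\frac12\eta^2\|F\|^2$. For $f=V_\varphi^*F$ this reads
\[
\|Cf\|^2+\tfrac12\eta^2\|F\|^2<(a^2+\eta^2)\|f\|^2 .
\]
Normalize $f$, and use $\|F\|_1\le L^d\|F\|$ and $a^2\le N\|\phi\|_\cB^2$.
\end{proof}

\begin{prop}\label{pr:B0}
Let $g\in\cB_0$ and $N,\eta>0$. There is $\eps>0$ such that
\[
|s(g,\Lambda')-s(g,\Lambda)|\le\eta,\qquad s\in\{a,a^*,b\},
\]
whenever $\rel(\Lambda)\le N$ and $\Lambda'$ is an $\eps$-deformation of $\Lambda$.
\end{prop}

\begin{proof}
Enlarge $N$ so that it also bounds $\rel(\Lambda')$. By \eqref{eq:pert} and \eqref{eq:B} we may assume that $g=\phi\in\cS$. By symmetry it suffices to show that, on passing from $\Lambda$ to $\Lambda'$, the numbers $a$, $a^*$ and $-b$ increase by at most $2\eta+O(\eps)$. All constants depend only on $\phi,N,\eta$.

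Let $c$ be one of the two vectors in Lemma~\ref{le:loc}(b), and let $c_j\neq0$. After translating both families and adjusting the phases of $c$, we have $\lambda_j=\lambda_j'=0$. If $1/\eps\ge2R$, then $|\lambda_i|\le2R$ and $|\lambda_i'-\lambda_i|\le\eps$ on the support of $c$. Hence $\|C^*_{\phi,\Lambda'}c-C^*_{\phi,\Lambda}c\|=O(\eps)$. This settles $a^*$ and $b$.

Now take $f$ from Lemma~\ref{le:loc}(a), and let $w$ be the center of the ball. Then $|V_\phi f(z)|\lesssim(1+|z-w|)^{-2d-1}$. So there is $R_1$ such that, for any family with $\rel\le N$, the samples of $V_\phi f$ outside $B_{R_1}(w)$ have $\ell^2$-norm at most $\eta$.

If $\operatorname{dist}(w,\Lambda)>R_1$, shift $f$ and $w$ until this distance equals $R_1$. Then still $\|C_{\phi,\Lambda}f\|\le\eta$. We may thus assume that $|\lambda_j-w|\le R_1$ for some $j$, and we translate $\Lambda'$ so that $\lambda_j'=\lambda_j$. If $1/\eps\ge2R_1$, every $\lambda_i'\in B_{R_1}(w)$ satisfies $|\lambda_i'-\lambda_i|\le\eps$. There are boundedly many such points, and
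\[
\big||V_\phi f(z+u)|-|V_\phi f(z)|\big|\le\|\pi(u)\phi-\phi\|\lesssim|u| .
\]
Therefore $\|C_{\phi,\Lambda'}f\|\le\|C_{\phi,\Lambda}f\|+\eta+O(\eps)\le a(\phi,\Lambda)+2\eta+O(\eps)$.
\end{proof}

\section{Deformation up to jitter}

We use \cite[Theorem 1.4]{MSS} in the following form. \emph{Let $v_1,\dots,v_m$ be independent random vectors in a Hilbert space, each taking finitely many values. If $\sum_i\mathbb E\,v_iv_i^*\le\alpha I$ and $\mathbb E\|v_i\|^2\le\theta$ for all $i$, then $\|\sum_iv_iv_i^*\|\le(\sqrt\alpha+\sqrt\theta)^2$ with positive probability.} The original statement assumes finite dimension and $\sum_i\mathbb E\,v_iv_i^*=I$. To reduce to it, pass to the span of the values, rescale, and add short deterministic vectors.

For $u=(u_i)_{i\in I}$ we write $\Lambda+u=(\lambda_i+u_i)_{i\in I}$.

\begin{lemma}\label{le:select}
Let $h\in L^2(\R^d)$ and $0<\delta\le1$. Let $\Lambda,\Lambda'$ be families indexed by $I$ with $\rel\le N$. Then there is $u$ with $|u_i|\le\delta$ for all $i$ and
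\[
b(h,\Lambda+u)+b(h,\Lambda'+u)\le C_d\,N^{1/2}\delta^{-d}\|h\| .
\]
\end{lemma}

\begin{proof}
First let $I$ be finite. Take the $u_i$ independent and uniformly distributed in $\overline{B_\delta}$, and set
$v_i=\pi(\lambda_i+u_i)h\oplus\pi(\lambda_i'+u_i)h$. Then $\|v_i\|^2=2\|h\|^2$ and
\[
\sum_i\mathbb E|\ip{f\oplus f'}{v_i}|^2\lesssim N\delta^{-2d}\int\big(|V_hf|^2+|V_hf'|^2\big)=N\delta^{-2d}\|h\|^2\|f\oplus f'\|^2 .
\]
Since $v_i$ depends continuously on $u_i$, the same bound, with twice the constant, holds for suitable finitely supported distributions. The quoted theorem gives the claim.

For general $I$, consider for each finite subset of $I$ the set of those $u$ that work on this subset. These sets are closed in the compact space $\overline{B_\delta}^{\,I}$ and have the finite intersection property. Any common point works for $I$.
\end{proof}

\begin{theo}\label{th:upto}
Let $g\in L^2(\R^d)$ and $N,\delta,\eta>0$. There is $\eps>0$ with the following property. If $\rel(\Lambda)\le N$ and $\Lambda'$ is an $\eps$-deformation of $\Lambda$, then there is $u$ with $|u_i|\le\delta$ such that $\cG(g,\Lambda+u)$ and $\cG(g,\Lambda'+u)$ are Bessel and
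\[
|s(g,\Lambda'+u)-s(g,\Lambda+u)|\le\eta,\qquad s\in\{a,a^*,b\}.
\]
\end{theo}

\begin{proof}
Write $g=\phi+h$ with $\phi\in\cS$. If $\|h\|$ is small in terms of $N,\delta,\eta$, then Lemma~\ref{le:select} provides $u$ with $b(h,\Lambda+u)+b(h,\Lambda'+u)\le\eta/2$. The family $\Lambda'+u$ is a $2\eps$-deformation of $\Lambda+u$, and $\rel(\Lambda+u)\lesssim N$. By Proposition~\ref{pr:B0} we have $|s(\phi,\Lambda'+u)-s(\phi,\Lambda+u)|\le\eta/2$ once $\eps$ is small in terms of $\phi,N,\eta$. Now apply \eqref{eq:pert}.
\end{proof}

Selection also gives a first necessary condition on the window.

\begin{lemma}\label{le:inB}
Let $g\in L^2(\R^d)\setminus\cB$. Then $g$ generates a frame and a Riesz sequence that have non-Bessel $\delta$-jitters for every $\delta>0$.
\end{lemma}

\begin{proof}
Every bounded continuous frame can be sampled to a frame \cite{FS}. Hence every $g\ne0$ generates a Gabor frame, and its family is relatively dense.

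There is also a Riesz sequence with a relatively dense family. Let $\|g\|=1$ and $g=\phi+h$, with $\phi\in\cS$ and $(1+C_d)\|h\|\le1/4$. For large $L$, diagonal dominance of the Gram matrix gives $a^*(\phi,L\Z^{2d}+u)\ge1/2$ whenever $|u_i|\le1$. Lemma~\ref{le:select} gives such a $u$ with $b(h,L\Z^{2d}+u)\le1/4$, and \eqref{eq:pert} applies.

Now let $\Lambda$ be relatively dense, and suppose that all its $\delta$-jitters are Bessel. Choosing maximizing points, we get $\sum_i\sup_{B_\delta(\lambda_i)}|V_gf|^2<\infty$ for every $f\in L^2$. Applying this to finitely many time-frequency shifts of $f$, we may replace $\delta$ by any radius. Thus $\|V_gf\|_W<\infty$ for all $f$. The closed graph theorem gives $g\in\cB$, a contradiction.
\end{proof}

\section{Uniform stability under jitter}

To undo the jitter in Theorem~\ref{th:upto} we need a jitter radius that does not depend on the family. We obtain it by gluing frames together.

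\begin{lemma}\label{le:glue}
Let $g\in\cB$ and $\alpha,r,N>0$. Let $\Delta$ be relatively separated with $a(g,\Delta)>\alpha/2$. Then there is $R>r$ such that
\[
a\big(g,(\Delta\cap B_R)\sqcup(\Gamma\setminus B_r)\big)>\alpha/2
\]
for every $\Gamma$ with $\rel(\Gamma)\le N$ and $a(g,\Gamma)\ge\alpha$.
\end{lemma}

\begin{proof}
Otherwise there are such families $\Gamma_k$ and unit vectors $f_k$ with
\begin{equation}\label{eq:glue}
\limsup_k\big(\|C_{g,\Delta\cap B_k}f_k\|^2+\|C_{g,\Gamma_k\setminus B_r}f_k\|^2\big)\le\alpha^2/4 .
\end{equation}
Along a subsequence, $f_k=f+h_k$ with $h_k\to0$ weakly. Then $\|h_k\|^2\to1-\|f\|^2$, and $V_gh_k\to0$ uniformly on compact sets. By Fatou's lemma, the first term in \eqref{eq:glue} has lower limit at least $a(g,\Delta)^2\|f\|^2$. The second term is at least
\[
\|C_{g,\Gamma_k}h_k\|^2-\|C_{g,\Gamma_k\cap B_r}h_k\|^2-2N\sum_m\sup_{Q_m}|V_gf|\,\sup_{Q_m}|V_gh_k| .
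\]
Both subtracted terms tend to zero; for the last one we use that $\|V_gf\|_W$ and $\|V_gh_k\|_W$ are bounded. So the left side of \eqref{eq:glue} is at least $a(g,\Delta)^2\|f\|^2+\alpha^2(1-\|f\|^2)>\alpha^2/4$, a contradiction.
\end{proof}

\begin{prop}\label{pr:unif}
Let $g\ne0$, and assume that every frame $\cG(g,\Lambda)$ is stable under jitter. Then $g\in\cB$. Moreover, for all $\alpha,N>0$ there is $\delta>0$ such that
\[
\rel(\Gamma)\le N,\quad a(g,\Gamma)\ge\alpha
\quad\Longrightarrow\quad a(g,\Gamma')\ge\delta\ \text{ for every $\delta$-jitter $\Gamma'$ of $\Gamma$}.
\]
The same holds for Riesz sequences, with $a^*$ in place of $a$.
\end{prop}

\begin{proof}
In both cases $g\in\cB$ by Lemma~\ref{le:inB}. Suppose that the second claim fails for some $\alpha,N$. Let $\Gamma_n,\Gamma_n'$ be a counterexample for $\delta=1/n$. We are free to translate each pair.

\emph{Riesz sequences.} Passing to subfamilies, we may assume that each $\Gamma_n$ is finite. Since $V_gg$ vanishes at infinity, we can place the $\Gamma_n$ so far apart that the inner products between different pieces have absolute sum at most $\alpha^2/2$. Then $\bigsqcup_n\Gamma_n$ generates a Riesz sequence. Replacing $\Gamma_n$ by $\Gamma_n'$ for all $n\ge n_0$ is a $1/n_0$-jitter with $a^*=0$. This contradicts the assumption.

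\emph{Frames.} Choose unit vectors $f_n$ with $\|C_{g,\Gamma_n'}f_n\|<1/n$. Put $\Delta_1=\Gamma_1$, $r_1=0$ and $r_2=1$. Suppose that $r_n$ and $\Delta_{n-1}$ are given, with $a(g,\Delta_{n-1})>\alpha/2$. Let $R_n>r_n$ be the radius from Lemma~\ref{le:glue}. Shift $\Gamma_n,\Gamma_n',f_n$ far away, and then choose $r_{n+1}>R_n+2d$, in such a way that
\[
\|1_{\R^{2d}\setminus A_n}V_gf_n\|_W<1/n,\qquad A_n=\{R_n+1<|z|<r_{n+1}-1\}.
\]
Set $\Delta_n=(\Delta_{n-1}\cap B_{R_n})\sqcup(\Gamma_n\setminus B_{r_n})$. Since $R_n$ does not depend on the shift, $a(g,\Delta_n)>\alpha/2$, and the induction continues.

Now let
\[
\Delta=\bigsqcup_{n\ge1}\Gamma_n\cap(B_{R_{n+1}}\setminus B_{r_n}).
\]
Both $\Delta$ and $\Delta_n$ have $\rel\le2N$, and they agree in $B_{r_{n+1}}$. As $g\in\cB$, it follows that $\|C_{g,\Delta_n}f\|\to\|C_{g,\Delta}f\|$ for all $f$. So $\cG(g,\Delta)$ is a frame.

For all $n\ge n_0$, move the points of the $n$-th piece to their positions in $\Gamma_n'$. This gives a $1/n_0$-jitter $\Delta'$ of $\Delta$. For $n\ge n_0\ge2$ its points in $A_n$ all belong to $\Gamma_n'$, whence $\|C_{g,\Delta'}f_n\|\lesssim1/n$. Thus $a(g,\Delta')=0$, contrary to the assumption.
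\end{proof}

\section{Deformation of Gabor systems}

\subsection{Stability}
The following statement contains Theorem~\ref{th:main}.

\begin{theo}\label{th:full}
For $0\ne g\in L^2(\R^d)$, conditions (i) and (ii) of Theorem~\ref{th:main} are equivalent to the following one.
\begin{itemize}
\item[(iii)] $g\in\cB$, and for all $\alpha,N>0$ there are $\eps,c>0$ such that $a(g,\Lambda')\ge c$ whenever $\rel(\Lambda)\le N$, $a(g,\Lambda)\ge\alpha$, and $\Lambda'$ is an $\eps$-deformation of $\Lambda$.
\end{itemize}
The same holds for Riesz sequences, with $a^*$ in place of $a$.
\end{theo}

\begin{proof}
{\bf (iii) $\Rightarrow$ (i)} follows from \eqref{eq:B}. {\bf (i) $\Rightarrow$ (ii)} holds because any sequence of $1/n$-jitters is Lipschitz convergent.

{\bf (ii) $\Rightarrow$ (iii).} Let $s=a$ or $s=a^*$. Proposition~\ref{pr:unif} gives $g\in\cB$ and a number $\delta_1$ for the pair $(\alpha,N)$. Let $N'\lesssim N$ bound $\rel$ for all $1$-jitters of all $\eps$-deformations of $\Lambda$. Let $\delta_2$ be the number for the pair $(\delta_1/2,N')$. Apply Theorem~\ref{th:upto} with $\delta=\min\{\delta_1,\delta_2\}$ and $\eta=\delta_1/2$. For the resulting $\eps$ and $u$,
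\[
s(g,\Lambda'+u)\ge s(g,\Lambda+u)-\delta_1/2\ge\delta_1/2 .
\]
Since $\Lambda'$ is a $\delta_2$-jitter of $\Lambda'+u$, we conclude that $s(g,\Lambda')\ge\delta_2$.
\end{proof}

\subsection{Continuity of the bounds}
If $g\notin\cB_0$, small jitters can change the analysis operator by a fixed amount. The difficulty is to make this change visible in its norm. We do so by an optimal choice of weights.

\begin{lemma}\label{le:weights}
Let $g\in\cB\setminus\cB_0$ and $\|g\|=1$. There is $\kappa>0$ with the following property. There are arbitrarily small $u\in\R^{2d}$ for which one can find a finite simple family $(z_i)$, weights $t_i\in(0,2]$ and signs $\sigma_i$ such that
\[
\Big\|\sum_it_i\frac{P_i^++P_i^-}2\Big\|\le1
\qquad\text{and}\qquad
\Big\|\sum_it_iP_i^{\sigma_i}\Big\|>1+\kappa .
\]
Here $P_i^+$ and $P_i^-$ are the orthogonal projections onto $\pi(z_i+u)g$ and $\pi(z_i)g$.
\end{lemma}

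\begin{proof}
Let $K=\sup_u\|\pi(u)g\|_\cB^2$, and put
\[
v_i=\tfrac12\pi(z_i)(\pi(u)g+g),\qquad w_i=\tfrac12\pi(z_i)(\pi(u)g-g).
\]
By Lemma~\ref{le:B0} there is $\eta>0$ such that, for suitable arbitrarily small $u$, we can choose $(z_i)$ and a unit vector $f_0$ with
\[
m_i:=|\ip{f_0}{w_i}|>0,\qquad \|m\|\ge\eta .
\]
The number $\theta=\|w_i\|$ does not depend on $i$ and tends to zero with $u$. We may assume $\|v_i\|\ge1/2$. With $P_i=v_iv_i^*+w_iw_i^*$ we have
\[
P_i^\pm=P_i\pm(v_iw_i^*+w_iv_i^*),\qquad \sum_iP_i\le KI .
\]

Let $p_i=m_i^2/\|m\|^2$. Choose $t_i>0$ to maximize $\sum_ip_i\log t_i$ subject to $S:=\sum_it_iP_i\le I$. The constraint forces $t_i\le2$, so a maximizer exists. The choice $t_i=1/K$ is admissible, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_ip_i\sqrt{t_i}\ge\exp\Big(\frac12\sum_ip_i\log t_i\Big)\ge K^{-1/2}.
\end{equation}
This is a strictly feasible concave problem on the finite-dimensional span of the $v_i,w_i$. The Karush--Kuhn--Tucker conditions provide $X\ge0$ with range in $\ker(I-S)$ and $\tr(XP_i)=p_i/t_i$. In particular $\tr X=\tr(XS)=1$.

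Let $0<\kappa\le1$, and suppose that $\|\sum_it_iP_i^{\sigma_i}\|\le1+\kappa$ for all signs. Then the operators $D_\sigma=\sum_i\sigma_it_i(v_iw_i^*+w_iv_i^*)$ satisfy $\pm D_\sigma\le M:=(1+\kappa)I-S$. Thus $\|M^{-1/2}D_\sigma M^{-1/2}\|\le1$. For $f\in\ker(I-S)$ this gives
\[
\Big\|\sum_i\sigma_it_iy_i\Big\|=\|D_\sigma f\|\le\sqrt{2\kappa}\,\|f\|,
\qquad y_i=\ip f{w_i}v_i+\ip f{v_i}w_i .
\]
We use this bound twice. Averaging over the signs yields $\sum_it_i^2\|y_i\|^2\le2\kappa\|f\|^2$. Since $\sum_it_i^2|\ip f{v_i}|^2\le2\|f\|^2$, it follows that
\[
\Big(\sum_it_i^2|\ip f{w_i}|^2\Big)^{1/2}\lesssim(\sqrt\kappa+\theta)\|f\| .
\]
Choosing the signs of the real and of the imaginary parts of $\ip{y_i}{f_0}$ yields $\sum_it_i|\ip{y_i}{f_0}|\lesssim\sqrt\kappa\,\|f\|$. Now $m_i|\ip f{v_i}|\le|\ip{y_i}{f_0}|+|\ip f{w_i}||\ip{v_i}{f_0}|$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:top}
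\sum_it_im_i\big(|\ip f{v_i}|+|\ip f{w_i}|\big)\le C_K(\sqrt\kappa+\theta)\|f\| .
\end{equation}
Let $f$ be a complex Gaussian vector with covariance $X$. Then $f\in\ker(I-S)$, $\mathbb E\|f\|\le1$, and
$\mathbb E(|\ip f{v_i}|+|\ip f{w_i}|)\gtrsim\tr(XP_i)^{1/2}=(p_i/t_i)^{1/2}$. Taking expectations in \eqref{eq:top} and using \eqref{eq:jensen}, we get
\[
\eta K^{-1/2}\le\|m\|\sum_ip_i\sqrt{t_i}\lesssim C_K(\sqrt\kappa+\theta).
\]
This is false if $\kappa$ and $\theta$ are small in terms of $\eta$ and $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounds}]
{\bf (i) $\Rightarrow$ (ii)} follows from Proposition~\ref{pr:B0}, and {\bf (ii) $\Rightarrow$ (iii)} is immediate.

{\bf (iii) $\Rightarrow$ (i).} Lemma~\ref{le:inB} shows that $g\in\cB$. Suppose that $g\notin\cB_0$ and $\|g\|=1$. Fix a frame $\cG(g,\Lambda_0)$ and a large integer $L$. For each $n$ apply Lemma~\ref{le:weights} with $|u|<1/n$.

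Let $\Gamma_n$ consist of $\lfloor Lt_i\rfloor$ copies of each of $z_i$ and $z_i+u$. Let $\Gamma_n'$ be the $1/n$-jitter that moves all these copies to the point selected by $\sigma_i$. Then
\[
b(g,\Gamma_n)^2\le2L,\qquad b(g,\Gamma_n')^2\ge2L(1+\kappa)-4K .
\]
Translate the pairs so far apart that the inner products between different $\Gamma_n$ have absolute sum at most $1$. Then $\Lambda=\Lambda_0\sqcup\bigsqcup_n\Gamma_n$ generates a frame with $b(g,\Lambda)^2\le b(g,\Lambda_0)^2+2L+1$. Let $\Lambda_n$ arise from $\Lambda$ by replacing $\Gamma_n$ with $\Gamma_n'$. For large $L$ we get $b(g,\Lambda_n)^2\ge b(g,\Lambda)^2+1$ for all $n$, which contradicts (iii).

Repeated points are not essential here, since they can be separated by arbitrarily small changes of the finite families $\Gamma_n$ and $\Gamma_n'$.
\end{proof}

\subsection{Windows of bounded variation}

\begin{proof}[Proof of Corollary~\ref{co:var}]
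(a) We first show that, for $p<2$ and $h$ vanishing outside $[0,2]$,
\begin{equation}\label{eq:var}
\|h\|_\cB\le C_p\Var_p(h;\R).
\end{equation}
This is essentially Oberlin's maximal multiplier theorem \cite{Ob}. Choose $r>2$ with $1/p+1/r>1$. For $k\in\Z$ let $f_k=f1_{[k,k+3]}$, and let $\Phi_k(\xi)$ be the $r$-variation of $t\mapsto\int_{-\infty}^tf_k(y)e(-y\xi)\,dy$. The variational Carleson theorem \cite[Theorem 1.2]{OSTTW}, together with Plancherel's theorem, states that $\|\Phi_k\|_2\le C_r\|f_k\|_2$.

For $x\in[k,k+1)$, Young's inequality for Stieltjes integrals \cite{Yo} gives $|V_hf(x,\xi)|\lesssim\Var_p(h;\R)\Phi_k(\xi)$. Fix $\chi\in C_c^\infty$ equal to $1$ on $[0,3]$. Since $V_hf(x,\cdot)$ is the Fourier transform of a function supported in $[k,k+3]$,
\[
|V_hf(x,\cdot)|\le|\hat\chi|*|V_hf(x,\cdot)|\lesssim\Var_p(h;\R)\,|\hat\chi|*\Phi_k .
\]
The suprema of $|\hat\chi|*\Phi_k$ over the intervals $[m,m+1)$ have $\ell^2$-norm $\lesssim\|f_k\|$. Summing the squares over $k$ proves \eqref{eq:var}.

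Let $h$ also be continuous, with support in $(0,2)$. Its mollifications converge uniformly and have bounded $p$-variation. Hence they converge in $p_1$-variation for $p<p_1<2$, and $h\in\cB_0$. A smooth partition of unity writes $g$ as a sum of translates of such functions, with summable $p$-variations. By \eqref{eq:var} and \eqref{eq:B}, $g\in\cB_0$.

(b) Hardy and Littlewood \cite{HL} proved that $\sup_t|\sum_{j=1}^ne(\sqrt2j^2+jt)|\lesssim\sqrt n$. By partial summation, the $k$-th dyadic block of
\[
U(t)=\sum_{j\ge1}j^{-1}e(\sqrt2j^2+jt)
\]
is $O(2^{-k/2})$. So $U$ is H\"older continuous of order $1/2$, by Bernstein's inequality. Let $g=\chi U$, where now $\chi\in C_c^\infty$ equals $1$ on $[-1,1]$. Take $f=1_{[0,1]}\sum_{m=1}^{2n}e(\sqrt2m^2+mt)$, so that $\|f\|^2=2n$. For $0\le k<n$ let $x_k\in[0,1)$ be congruent to $-2\sqrt2k$ modulo $1$. Then
\[
|V_gf(x_k,k)|=\Big|\sum_{j=1}^{2n-k}j^{-1}e\big(j(2\sqrt2k+x_k)\big)\Big|\ge\log n .
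\]
Hence $g\notin\cB$, and Lemma~\ref{le:inB} applies.
\end{proof}

\begin{rem}\label{rem:larger}
Let $g$ be odd, compactly supported, smooth away from $0$, and equal to $1/\log(1/t)$ for small $t>0$. Then $g\in\cB_0$ by Corollary~\ref{co:var}. For an odd function with integrable Fourier transform, the integrals $\int_\delta^1g(t)\,dt/t$ are bounded. Hence $g\notin M^1$.

For $d>1$ take $g\otimes\varphi$. We have $V_{h\otimes\varphi}f(\cdot,z')=V_hf_{z'}$ with $\int\|f_{z'}\|^2dz'=\|f\|^2$. The reproducing formula for $V_\varphi$ in the variable $z'$ then gives $\|h\otimes\varphi\|_\cB\lesssim\|h\|_\cB$. So $g\otimes\varphi\in\cB_0\setminus M^1$.

The necessary condition $g\in\cB$ is not sufficient for stability. By \eqref{eq:var} it holds for $g=1_{[0,1]}$. Yet $\cG(g,\Z^2)$ is an orthonormal basis, while $\cG(g,(1+1/n)\Z^2)$ is incomplete.
\end{rem}

Finally, Theorem~\ref{th:main} is a statement about windows and not about single systems.

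\begin{example}\label{ex:single}
Let $g(t)=t^{-1/4}1_{(0,1)}(t)$ and $\lambda_k=(2^k,0)$ for $k\ge1$. All small jitters of $\cG(g,\Lambda)$ are orthogonal, so this Riesz sequence is stable under jitter. Let $\Lambda_n$ keep $\lambda_1,\dots,\lambda_n$ and move $\lambda_k$ to $(0,nk)$ for $k>n$. Then $\Lambda_n\lip\Lambda$. If $\cG(g,\Lambda_n)$ were Bessel, we would have $\int|Pg|^2\lesssim\int_0^1|P|^2$ for all trigonometric polynomials $P$ of period $1/n$. This is impossible, since $g$ is unbounded.
\end{example}

\section{Appendix}

We prove Theorem~\ref{th:exotic}. The window is a sum of blocks at widely separated scales. The analysis operators of its tails are not small, but they are almost nilpotent of order two, and this suffices for stability.

Throughout, $d=1$. An \emph{$r\times r'$ rectangle} is a set $[jr,(j+1)r)\times[mr',(m+1)r')$ with $j,m\in\Z$. Fix real functions $\beta\in C_c^\infty(0,1)$ and $\chi\in C_c^\infty(\R)$, with $\|\beta\|=1$ and $\chi=1$ on $[0,2]$. The implicit constants in Steps 1--4 depend only on $\beta$ and $\chi$.

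\smallskip
\textbf{Step 1.} \emph{One block.} Let $q\ge4$ and $\ell\ge q4^{q^2}$ be integers, and let $Y=\{1,\dots,q\}^2$. Fix a bijection $y\mapsto\nu_y$ from $Y$ onto $\{4,4^2,\dots,4^{q^2}\}$. Put
\[
\sigma_y=(\ell y_1+\nu_y,y_2),\qquad D\psi(t)=\ell^{1/2}\psi(\ell t),\qquad
h=(q^2\ell)^{-1/2}\sum_{y\in Y}D\pi(\sigma_y)\beta .
\]
The terms have disjoint supports, so $\|h\|_\infty\lesssim1/q$ and $\|h\|=\ell^{-1/2}$. The differences $\sigma_y-\sigma_{y'}$ with $y\ne y'$ are all distinct, as one sees from their first coordinates modulo $\ell$. Hence two points of $\Z^2$ lie in at most one common translate of $\Sigma=\{\sigma_y:y\in Y\}$.

For $p=(j,m)\in\Z^2$, the \emph{tile} $T_p$ is the rectangle $[j/\ell,(j+1)/\ell)\times[m\ell,(m+1)\ell)$. \emph{Cells} are $1\times\ell$ rectangles, and \emph{boxes} are $q\times q\ell$ rectangles. For a box $\Omega$ let $\Omega^*$ be its concentric fivefold enlargement. If $T_p\subset\Omega$, then $T_{p+\sigma_y}\subset\Omega^*$.

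Given $f\in L^2$, let $c_p$ be the vector of the Sobolev space $H_0^2(0,2)$ that represents the functional $\psi\mapsto\ip f{D\pi(p)\psi}$. On the unit ball of this space, $|\hat\psi(\xi)|\lesssim(1+|\xi|)^{-2}$. So if $F=f$ on $[j/\ell,(j+2)/\ell]$, then
\begin{equation}\label{eq:cp}
\|c_p\|\lesssim\ell^{-1/2}\int|\hat F(\xi)|\,(1+|\xi/\ell-m|)^{-2}d\xi .
\end{equation}
Take for $F$ the restriction of $f$ to that interval. The Cauchy--Schwarz inequality then gives $\sum_p\|c_p\|^2\lesssim\|f\|^2$.

Let $z=(x,\xi)\in T_p$ and write $(\ell x,\xi/\ell)=p+(s_1,s_2)$. The functions $\pi(s_1,s_2)\beta$ are bounded in $H_0^2(0,2)$. By \eqref{eq:comm},
\begin{equation}\label{eq:model}
|V_hf(z)|\lesssim(q^2\ell)^{-1/2}\Big\|\sum_ye(v\cdot y-\nu_ys_2)\,c_{p+\sigma_y}\Big\|,\qquad v=(-\ell s_2,s_1).
\end{equation}
Let $Mf$ be the function that equals $(q^2\ell)^{-1/2}\max_{T_p\subset\Omega^*}\|c_p\|$ on each box $\Omega$. Call a family \emph{thin} if, in every box, the first coordinates of its points lie in at most $q^{3/2}$ of the intervals $[j/\ell,(j+1)/\ell)$.

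\smallskip
\textbf{Claim.} \emph{For a simple family $\Lambda$,}
\begin{equation}\label{eq:block}
|V_hf(\lambda)|\lesssim Mf(\lambda)+\rho_\lambda\quad(\lambda\in\Lambda),
\qquad\text{where }\|\rho\|\lesssim q^{-1/16}\|f\| .
\end{equation}
\emph{If $\Lambda$ is also thin, the term $Mf$ can be omitted.}

\smallskip
Fix a box $\Omega$, and let $\mu^2=\sum_{T_p\subset\Omega^*}\|c_p\|^2$. The sum of $\mu^2$ over all boxes is $\lesssim\|f\|^2$. Call a coefficient \emph{large} if $\|c_p\|^2>q^{-1/2}\mu^2$ and \emph{small} otherwise. Split the sum in \eqref{eq:model} accordingly.

Let $\tau_p^2$ be the sum of $\|c_{p+\sigma_y}\|^2$ over the small terms. Expanding the square and using the property of $\Sigma$, we obtain
\[
\sum_{T_p\subset\Omega}\tau_p^4\le q^2\cdot q^{-1/2}\mu^4+\mu^4\le2q^{3/2}\mu^4 .
\]
Let $G_p(s_2)$ be the supremum over all $v\in\R^2$ of the norm of the small part. Nikolskii's inequality in $v$ and the $L^{32}$-bound for lacunary series in $s_2$ \cite[Chapter V]{Zy} give $\int_0^1G_p^{32}\lesssim q^2\tau_p^{32}$. Both hold for coefficients in a Hilbert space, the first by convolution with a de la Vall\'ee Poussin kernel and the second by Minkowski's inequality.

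The Lipschitz constant of $G_p$ is at most $2\pi q4^{q^2}\tau_p\le2\pi\ell\tau_p$. The points of $\Lambda\cap T_p$ have their values of $s_2$ in different intervals $[i/\ell,(i+1)/\ell)$. Writing $G_\lambda=G_p(s_2)$, we therefore have $\ell^{-1}\sum_{\lambda\in T_p}G_\lambda^{32}\lesssim q^2\tau_p^{32}$. A cell $Z$ contains at most $\ell$ points, so H\"older's inequality gives
\[
\ell^{-1}\sum_{\lambda\in Z}G_\lambda^2\lesssim\Big(q^2\sum_{T_p\subset Z}\tau_p^{32}\Big)^{1/16}\le q^{1/8}\Big(\sum_{T_p\subset Z}\tau_p^4\Big)^{1/2}.
\]
Summing over the $q^2$ cells of $\Omega$ with the Cauchy--Schwarz inequality, we find
\[
(q^2\ell)^{-1}\sum_{\lambda\in\Omega}G_\lambda^2\lesssim q^{-2+1/8+1+3/4}\mu^2=q^{-1/8}\mu^2 .
\]

There are at most $q^{1/2}$ large coefficients. So there are at most $q$ tiles $T_p\subset\Omega$ for which \eqref{eq:model} contains two or more of them. Each such tile has at most $\ell$ points, and the large part has norm at most $q^{1/4}\mu$. These tiles contribute at most $q^{-1/2}\mu^2$ to $\|\rho\|^2$.

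On the other tiles the large part has at most one term, which is accounted for by $Mf$. If $\Lambda$ is thin, a given coefficient occurs at no more than $q^{3/2}\ell$ points of $\Omega$, because the $\sigma_y$ have distinct first coordinates. These single terms then also contribute at most $q^{-1/2}\mu^2$. The claim follows.

\smallskip
\textbf{Step 2.} \emph{The window.} Let $q_n,\ell_n$ be powers of two. Put $w_0=1$ and $w_n=(q_n\ell_n)^{-1}$. We assume that $q_1$ is large and that
\begin{equation}\label{eq:growth}
q_{n+1}\ge2q_n,\qquad \ell_n\ge q_n4^{q_n^2}/w_{n-1}.
\end{equation}
Further growth conditions are imposed in Step 5. Let $h_n$ and $M_n$ be the corresponding objects from Step 1, and set
\[
g=\sum_{n\ge1}h_n,\qquad g_N=\sum_{n<N}h_n\in\cS,\qquad H_N=g-g_N .
\]
The series converges uniformly and in $L^2$, and $h_n$ is supported in $\Z+[4/\ell_n,w_{n-1}]$.

We check that $g\notin\cB_0$. Fix $n$ and drop it from the notation. By the support properties,
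\[
g(t+y_1+\nu_y/\ell)=q^{-1}\beta(\ell t)e(\ell y_2t),\qquad 0\le t\le2/\ell .
\]
Take $f=D\beta$ and $u=(-1/\ell,0)$. Consider the simple family of points $\lambda=(-y_1-\nu_y/\ell,\,m-\ell y_2)$, where $y\in Y$ and $m\in\Z\cap[0,\ell/10]$. At these points $V_{\pi(u)g}f=0$, whereas
\[
|V_gf(\lambda)|=(q^2\ell)^{-1/2}\Big|\int\beta(t)^2e(-mt/\ell)\,dt\Big|\ge\tfrac12(q^2\ell)^{-1/2}.
\]
Thus $\|\pi(u)g-g\|_\cB^2\ge1/40$, and Lemma~\ref{le:B0} applies.

\smallskip
\textbf{Step 3.} \emph{Summing the main terms.} For an integer $r\ge1$, let $\|F\|_{[r]}^2$ be the sum of $\sup|F|^2$ over all $r\times1$ rectangles. We use the same notation for sequences over a family of points. Clearly $\|F\|_{[r]}\le\|F\|_W$ and $\|c\|_{[r]}\le\|c\|$. We claim that, for $r=q_N$,
\begin{equation}\label{eq:embed}
\sum_{n\ge N}\|M_nf\|_W^2\lesssim\|V_\chi f\|_{[r]}^2\lesssim\|f\|^2 .
\end{equation}
The proof is the usual one for the Carleson embedding of a sparse family.

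For each box $\Omega$ of each generation $n\ge N$, select a tile $T_p\subset\Omega^*$ with maximal $\|c_p\|$. The left side of \eqref{eq:embed} is the sum of these $\|c_p\|^2$. Consider the selected tiles in one strip $[ir,(i+1)r)\times\R$, and put $\Psi(\xi)=\max|V_\chi f(k,\xi)|$, the maximum being over the integers $ir\le k<(i+1)r$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator, and let $\omega$ be the frequency interval of $T_p$. Then \eqref{eq:cp}, with $F=f\chi(\cdot-k)$ and $k=\lfloor j/\ell_n\rfloor$, gives $\|c_p\|^2\lesssim|\omega|\inf_\omega(\mathcal M\Psi)^2$.

Since $r\le q_n$, an interval of length $q_n\ell_n$ meets only boundedly many intervals $\omega$ of generation $n$, counted with multiplicity. So these cover at most a fraction $C/q_n$ of any interval $\omega$ of a later generation. Remove from each $\omega$ all intervals of earlier generations. If $q_1$ is large, at least half of $\omega$ remains, and the remaining sets have bounded overlap. Hence the strip contributes $\lesssim\|\mathcal M\Psi\|_2^2\lesssim\|\Psi\|_2^2$. Summing over the strips proves \eqref{eq:embed}.

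\smallskip
\textbf{Step 4.} \emph{Each point sees essentially one block.} Let $w=w_n$, and let $H\in\cB$ be supported in $\Z+[0,w]$. We first show that
\begin{equation}\label{eq:narrow}
\sum_U\sup_U|V_Hf|^2\lesssim w\|H\|_\cB^2\|f\|^2,
\end{equation}
where $U$ runs over the $w\times w^{-1}$ rectangles.

For $0\le j<1/w$ let $f_j$ be the restriction of $f$ to $\Z+[jw,(j+2)w]$. Choose a $1$-periodic function $\psi$ equal to $1$ on this set, with $|\hat\psi(k)|\lesssim w(1+w|k|)^{-2}$. For $x\in\Z+[jw,(j+1)w)$ we have
\[
V_Hf(x,\xi)=V_Hf_j(x,\xi)=\sum_k\hat\psi(k)V_Hf_j(x,\xi-k).
\]
On $U=[i+jw,i+(j+1)w)\times[m/w,(m+1)/w)$ the Cauchy--Schwarz inequality gives
\[
\sup_U|V_Hf|^2\lesssim w\sum_k(1+|wk-m|)^{-2}\sup_{Q_{(i,k)}}|V_Hf_j|^2 .
\]
Summing over $m$, $i$ and $j$ proves \eqref{eq:narrow}.

Let $\Lambda$ be simple. Call $\lambda\in\Lambda$ \emph{$n$-crowded} if its $w_n\times w_n^{-1}$ rectangle contains more than $q_n^{-1/2}/w_n$ points of $\Lambda$. A box of generation $n$ contains at most $q_n/w_n$ points, so the $n$-crowded points form a thin family for $h_n$. By the Claim and by \eqref{eq:narrow},
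\begin{equation}\label{eq:crowd}
\sum_{\lambda\ n\text{-crowded}}|V_{h_n}f(\lambda)|^2\lesssim q_n^{-1/8}\|f\|^2,
\qquad
\sum_{\lambda\text{ not }n\text{-crowded}}|V_Hf(\lambda)|^2\lesssim q_n^{-1/2}\|H\|_\cB^2\|f\|^2 .
\end{equation}

Fix $N'\le\infty$. Let $\tilde H_N=\sum_{N\le n<N'}h_n$ and $\gamma=\sup_N\|\tilde H_N\|_\cB$. Given $N$ and $\lambda$, let $n$ be the first index in $[N,N')$ for which $\lambda$ is not $n$-crowded. We estimate the blocks before $h_n$ by the first part of \eqref{eq:crowd}, the block $h_n$ by \eqref{eq:block}, and the rest by the second part of \eqref{eq:crowd} with $H=\tilde H_{n+1}$. If there is no such $n$, the first part applies to all blocks. The errors form a geometric series, and we obtain
\begin{equation}\label{eq:tail}
|V_{\tilde H_N}f(\lambda)|\lesssim\sup_{n\ge N}M_nf(\lambda)+\rho_\lambda,
\qquad\|\rho\|\lesssim q_N^{-1/16}(1+\gamma)\|f\| .
\end{equation}
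For finite $N'$ we have $\gamma<\infty$, and \eqref{eq:embed} gives $\gamma\lesssim1+q_1^{-1/16}(1+\gamma)$. So $\gamma\lesssim1$ if $q_1$ is large. By Fatou's lemma, $\sup_N\|H_N\|_\cB\lesssim1$. In particular $g\in\cB$.

Now use \eqref{eq:tail} with $N'=\infty$, and let $r=q_N$. For $n\ge N$ the function $M_nf$ is constant on the $r\times1$ rectangles, so $\|M_nf\|_{[r]}^2=r^{-1}\|M_nf\|_W^2$. With \eqref{eq:embed} we conclude that
\begin{equation}\label{eq:two}
\|C_{H_N,\Lambda}f\|_{[r]}\lesssim r^{-1/16}\|f\|,
\qquad
\|C_{H_N,\Lambda}f\|\lesssim\|V_\chi f\|_{[r]}+r^{-1/16}\|f\| .
\end{equation}
Splitting into simple families extends these bounds to all relatively separated $\Lambda$, with an extra factor $\rel(\Lambda)^{1/2}$. The constants are the same for all parameters that satisfy \eqref{eq:growth}.

\smallskip
\textbf{Step 5.} \emph{Choice of the parameters.} Suppose that $g_N$ has been constructed, and let $\rel(\Lambda)\le N$. Write $A=C_{g_N,\Lambda}$, $E=C_{H_N,\Lambda}$, and $A_k=A^*(AA^*)^k$ for $k\le N$. Since $g_N\in\cS$,
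\[
|V_\chi A_kc(z)|\le K\sum_i(1+|z-\lambda_i|)^{-3}|c_i| .
\]
Here and below $K$ denotes constants that depend only on $g_N$ and $N$. Integer translations change $\|\cdot\|_{[r]}$ by at most a factor $2$. Therefore $\|V_\chi A_kc\|_{[r]}\le K\|c\|_{[r]}$ for all $r$. The two bounds in \eqref{eq:two} now give $\|EA_kE\|\le Kq_N^{-1/16}$. We choose $q_N$ so large that
\begin{equation}\label{eq:nil}
\|EA_kE\|\le1/N\qquad\text{for }k\le N\text{ and }\rel(\Lambda)\le N .
\end{equation}

Next apply Lemma~\ref{le:loc} to $g_N$ with $\eta=1/N$. Its vectors $f$ and $c$ satisfy $\|Ef\|\le K\|V_{H_N}\varphi\|_W\le K\|H_N\|$ and $\|E^*c\|\le K\|H_N\|$. Since $\|H_N\|\lesssim\ell_N^{-1/2}$, we can choose $\ell_N$ so large that
\begin{equation}\label{eq:low}
s(g_N,\Lambda)\ge s(g,\Lambda)-2/N\qquad\text{for }s\in\{a,a^*\}\text{ and }\rel(\Lambda)\le N .
\end{equation}
This completes the definition of $g$.

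\smallskip
\textbf{Step 6.} \emph{Stability.} Let $\cG(g,\Lambda)$ be a frame or a Riesz sequence. Let $s=a$ or $s=a^*$ accordingly, and write $s(g,\Lambda)=3\alpha>0$. Let $L$ bound $\rel$ for all $\eps$-deformations of $\Lambda$.

Consider any $N$ and $\Gamma$ with $\rel(\Gamma)\le L$ and $s(g_N,\Gamma)\ge\alpha$. Put $A=C_{g_N,\Gamma}$ and $E=C_{H_N,\Gamma}$. By Step 4, $\|A\|,\|E\|\le B$ with $B$ depending only on $L$. The pseudo-inverse of $A$ satisfies $\|A^\dagger\|\le1/\alpha$ and
\[
A^\dagger=B^{-2}\sum_{k\ge0}A^*(I-B^{-2}AA^*)^k .
\]
The series converges at a rate that depends only on $\alpha$ and $B$. By \eqref{eq:nil}, there is $N_0=N_0(\alpha,L)$ such that $\|EA^\dagger E\|\le\alpha/2$ for $N\ge N_0$. Then $(A^\dagger E)^2$ and $(EA^\dagger)^2$ have norm at most $1/2$, so $I+A^\dagger E$ and $I+EA^\dagger$ are invertible.

If $s=a$, then $A^\dagger C_{g,\Gamma}=I+A^\dagger E$, and $\cG(g,\Gamma)$ is a frame. If $s=a^*$, then $C_{g,\Gamma}A^\dagger=I+EA^\dagger$. So $C_{g,\Gamma}$ is onto, and $\cG(g,\Gamma)$ is a Riesz sequence.

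Finally, fix $N\ge\max\{N_0,L,2/\alpha\}$. By \eqref{eq:low}, $s(g_N,\Lambda)\ge2\alpha$. By Proposition~\ref{pr:B0}, $s(g_N,\Gamma)\ge\alpha$ for every $\eps$-deformation $\Gamma$ of $\Lambda$ with $\eps$ small. Hence $\cG(g,\Lambda)$ is stable under deformation, and Theorem~\ref{th:exotic} is proved. \qed

\end{document}
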